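# Relative Network Design in Directed Graphs: Minimum-Weight Flames in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved in 1973 that every digraph with a root $r$ has a subgraph that preserves the edge-connectivity from $r$ to each vertex, and in which the in-degree of each vertex equals that connectivity. Such subgraphs are called maximal *flames*. The complexity of finding one of minimum weight has been open, apart from special cases such as acyclic digraphs.

We give a strongly polynomial algorithm for all digraphs, for both edge- and vertex-connectivity, and we show that the natural cut LP is totally dual integral. The cut requirement is not intersecting supermodular. Following the approach of Dinitz, Koranteng, and Kortsarz to relative network design, we use forced edges and closest separators to confine uncrossing to pairs of sets on which it works. The same decomposition gives a $\binom{2k}{k}$-approximation for the cheapest subgraph of a digraph that preserves all reachability relations under fewer than $k$ edge faults.

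## 1 Introduction

Most weighted network design problems are hard to approximate in directed graphs. The main exceptions give every vertex the same requirement. Two of them are classical.

- In rooted $k$-connectivity, we want the cheapest subgraph with $k$ disjoint paths from a root $r$ to every vertex. This is solvable in polynomial time, both for edge-disjoint paths and for internally disjoint paths [FT89, Fra09].
- In the directed $k$-edge-connected subgraph problem, we want $k$ edge-disjoint paths for every ordered pair. Solving the rooted problem once in each direction gives a $2$-approximation [FJ81, KV94].

One poorly connected vertex makes either problem infeasible. Allowing arbitrary requirements does not help, since rooted requirements in $\{0,1\}$ already express Directed Steiner Tree. For undirected graphs, Dinitz, Koranteng, and Kortsarz [DKK22] proposed *relative* requirements instead: up to a threshold $k$, the subgraph must be as well connected as the input.

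The directed, rooted form of this notion has a long history. Let $\lambda_G(v)$ be the maximum number of edge-disjoint $r$–$v$ paths in $G$. Lovász [Lov73] proved that $G$ always has a subgraph $H$, with no edges entering $r$, in which every $v\ne r$ has $\lambda_H(v)=\lambda_G(v)$ and in-degree exactly $\lambda_G(v)$. We call such an $H$ a *maximal flame*. His theorem disposes of the unweighted problem. Szeszlér [Sze25] records the complexity of the weighted problem as open and solves it for acyclic digraphs. We know of no later solution for general digraphs.

### 1.1 Our Results and Techniques

We study the relative versions of both classical problems. Parallel edges are allowed, and we identify a spanning subgraph with its edge set.

**Definition 1.** An instance of *Relative Rooted Connectivity* ($k$-RRC) consists of a digraph $G=(V,E)$, weights $w:E\to\mathbb Q_{\ge0}$, a root $r$, and an integer $k\ge1$. A subgraph $H$ is feasible if $\lambda_H(v)\ge\min(k,\lambda_G(v))$ for all $v\ne r$. We seek a feasible subgraph of minimum weight. The *vertex version* counts internally disjoint paths instead.

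**Definition 2.** An instance of *Directed $k$-Edge Fault-Tolerant Subgraph* (Directed $k$-EFTS) consists of $G$, $w$, and $k$ as above. A subgraph $H$ is feasible if $H\setminus F$ and $G\setminus F$ have the same reachability relation for every $F\subseteq E$ with $|F|<k$. We again minimize the weight.

Taking $k>|E|$ in Definition 1 gives the flame problem. Taking $k=1$ in Definition 2 gives the weighted Minimum Equivalent Digraph problem.

**Difficulties.** Exact algorithms for rooted problems usually rely on a cut requirement that is supermodular on intersecting sets. In $k$-RRC, two sets with high requirement can meet only in vertices of low requirement, and supermodularity then fails even for tight sets. In an acyclic digraph one can avoid this by choosing the incoming edges of each vertex separately. With cycles that also fails, since two vertices may each rely on the other. Appendix A gives both examples.

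**Our approaches.** We borrow two ideas from [DKK22]. The first is that edges of small cuts are forced, and that supermodularity is needed only for the pairs of sets that still have to be uncrossed. The second is to decompose the graph along closest (important) separators and prove a structure lemma describing what each part must do. In [DKK22] these ideas are applied to different problems, and the separators form a chain. Here we combine them, using one separator for every vertex. The separators may cross, so we induct over their containment order.

#### 1.1.1 Relative Rooted Connectivity

Section 2 proves our two main theorems.

**Theorem 1.1.** *$k$-RRC and its vertex version can be solved in strongly polynomial time. A maximal flame of minimum weight can be found in strongly polynomial time, for weights of arbitrary sign.*

**Theorem 1.2.** *The cut LP for $k$-RRC is totally dual integral (TDI).*

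We group together vertices that have the same closest minimum cut from the root. Each group chooses its incoming edges on the assumption that *all other edges of $G$ are present*. Under that assumption its requirement is supermodular wherever we need it to be. The assumption is false, because the other groups also delete edges. Our structure lemma shows that the combined solution is feasible anyway, even for fractional solutions. Hence the LP polytope is a product of integral polytopes.

#### 1.1.2 Directed $k$-Edge Fault-Tolerant Subgraph

Section 3 applies the structure lemma to the all-pairs problem.

**Theorem 1.3.** *Directed $k$-EFTS has a $\binom{2k}{k}$-approximation that runs in time $4^k\cdot\mathrm{poly}(|V|,|E|)$. In simple digraphs the same holds for vertex faults.*

For $k=1$ this is the classical ratio $2$. For $k\ge2$ we know of no earlier ratio independent of the size of the graph. We do not know whether the ratio must grow with $k$.

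The algorithm picks a vertex and treats separately the cuts that contain it and the cuts that do not. Each case splits into one exactly solvable rooted problem and several subproblems in which one of two cut values has increased. The recursion stops when either value reaches $k$.

### 1.2 Related Work

The closest works are those of Szeszlér [Sze25], described above, and Frank [Fra09]. Frank solved rooted $k$-connectivity for a terminal set when every edge of positive weight has its head at a terminal. Our subproblems are of this kind, and Lemma 2.1 is essentially his theorem. Our contribution is the reduction to it. Joó [Joó21] showed that flames form a greedoid and extended Lovász's theorem to capacities.

Undirected relative network design was developed further in [DKKN23, CJ23, KNS25]. In particular, Kumar, Nan, and Swamy [KNS25] also decompose along small cuts, obtaining a $2$-approximation for undirected cut-relative requirements.

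For digraphs, most work on relative guarantees bounds the worst-case number of edges. Examples are fault-tolerant reachability subgraphs [BCR18], which can be built from important separators [LMSZ19], strong connectivity preservers [HSW25], and connectivity certificates [CCLT26]. If the input is itself $k$-connected, ratios better than that of Theorem 1.3 are known: $2$ for edge faults, and recently $12$ for vertex faults [CS26].

## 2 Relative Rooted Connectivity

We first set up the LP and the special case in which uncrossing works. We then reduce the general case to it. Omitted proofs appear in Appendices B and C.

### 2.1 LP Relaxation

#### 2.1.1 Basics

Let $\delta^-(S)$ be the set of edges entering $S\subseteq V$. For $x\in\mathbb R^E_{\ge0}$, let $\rho_x(S)=\sum_{e\in\delta^-(S)}x_e$. We write $\rho_H$ when $x$ is the indicator vector of $H$, and $\rho$ for $\rho_E$. Each edge enters $S\cap S'$ and $S\cup S'$ at most as many times in total as it enters $S$ and $S'$. Therefore
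$$\rho_x(S\cap S')+\rho_x(S\cup S')\le\rho_x(S)+\rho_x(S'). \tag{1}$$

Section 3 needs slightly more than a single root. Fix disjoint sets $P,Q\subseteq V$, and call $S$ *admissible* if $Q\subseteq S\subseteq V\setminus P$. Admissible sets are closed under union and intersection. Define
$$\mu(v)=\min\{\rho(S): S\text{ admissible},\ v\in S\},\qquad d(v)=\min(k,\mu(v)),$$
where $\mu(v)=\infty$ for $v\in P$. The cut LP is
$$
\begin{array}{lll}
\min & \sum_{e\in E}w(e)x_e\\
\text{s.t.} & \rho_x(S)\ge f(S):=\max_{v\in S}d(v) & \text{for all admissible }S,\\
& 0\le x_e\le 1 & \text{for all } e\in E,
\end{array}\tag{LP}
$$
with $f(\emptyset)=0$. For $k$-RRC we take $P=\{r\}$ and $Q=\emptyset$. Menger's theorem then gives $\mu=\lambda_G$, and the integral solutions of (LP) are exactly the feasible subgraphs.

#### 2.1.2 Local Supermodularity

Let $T\subseteq V$, and let $j\ge0$ be an integer such that $\rho(S)\ge j$ for every admissible $S$ meeting $T$. Let $M$ be a set of edges whose heads lie in $T$. Treating all edges outside $M$ as already bought gives the following program.
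$$
\begin{array}{lll}
\min & \sum_{e\in M}w(e)x_e\\
\text{s.t.} & \sum_{e\in\delta^-(S)\cap M}x_e\ge j-|\delta^-(S)\setminus M| & \text{for all admissible }S\text{ meeting }T,\\
& 0\le x_e\le 1 & \text{for all } e\in M.
\end{array}\tag{LP$(T,M,j)$}
$$

Its requirement is supermodular on pairs of sets that share a vertex of $T$. Other pairs never need to be uncrossed, because no edge of $M$ enters both sets.

**Lemma 2.1 (after [Fra09]).** *LP$(T,M,j)$ is TDI, and an integral optimal solution can be found in strongly polynomial time.*

Appendix B includes a proof for completeness.

### 2.2 Decomposition

**Lemma 2.2.** *Let $v,v'\notin P$.*

1. *Among the admissible sets $S\ni v$ with $\rho(S)=\mu(v)$, one is contained in all the others. Denote it by $Z(v)$.*
2. *If $v\in Z(v')$, then $Z(v)\subseteq Z(v')$ and $\mu(v)\le\mu(v')$.*

Thus $\delta^-(Z(v))$ is the minimum separator closest to $v$. It is an important separator [Mar11] in the "closest" sense used by [DKK22]. One maximum flow computation finds it.

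**Definition 3.** Partition the vertices with $\mu(v)<k$ according to the set $Z(v)$. The parts are the *low classes*. For a low class $C$, let $Z_C$ be this common set and let $d_C=\rho(Z_C)$. The remaining vertices form the *high class*, for which $Z_C=V\setminus P$ and $d_C=k$.

Every $v\in C$ has $d(v)=d_C$. Let $E_C$ be the set of edges whose heads lie in $C$. These sets partition $E$.

**Lemma 2.3 (Structure Lemma).** *A vector $x\in[0,1]^E$ is feasible for (LP) if and only if, for every class $C$, its restriction to $E_C$ is feasible for LP$(C,E_C,d_C)$.*

The proof is in Appendix C, and its idea is as follows. Suppose a cut is entered by a partly deleted edge whose head lies in another low class $C$. Edges of $E_C$ that enter $Z_C$ are forced, so this edge lies inside $Z_C$. By induction, adding $Z_C$ to the cut does not increase its value. After repeating this step, only deletions made by a single class are visible in the cut.

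### 2.3 Algorithm and Analysis

The algorithm computes the classes for $P=\{r\}$ and $Q=\emptyset$. It finds an integral optimum of LP$(C,E_C,d_C)$ for each class $C$, and returns the union.

*Proof of Theorem 1.1.* By Lemma 2.3, the feasible region of (LP) is the Cartesian product of the regions of the class programs. The objective is the sum of their objectives. The output is therefore feasible and optimal. There are at most $|V|$ classes, so Lemma 2.1 gives the running time.

For the vertex version, replace each $v\ne r$ by an edge $(v^-,v^+)$ of weight $0$. Replace each edge $(a,v)$ with $v\ne r$ by $(a^+,v^-)$, where $r^+=r$, and discard edges entering $r$. We may assume that a solution contains all the new edges $(v^-,v^+)$. If a subgraph has exactly $\kappa$ internally disjoint $r$–$v$ paths, then its image has $\lambda(v^-)=\kappa$ and $\lambda(v^+)=\min(1,\kappa)$. So the vertex version is equivalent to $k$-RRC on the split graph.

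For flames, take $k>|E|$. Applying Lovász's theorem to an inclusion-minimal feasible subgraph shows that it is a maximal flame. All maximal flames have $\sum_{v\ne r}\lambda_G(v)$ edges, so adding a constant to every weight does not change which of them is cheapest. We may therefore make all weights positive. An optimal solution is then inclusion-minimal, and hence is a cheapest maximal flame. ∎

*Proof of Theorem 1.2.* Let $w$ be integral. By Lemma 2.1, each class program has an integral optimal dual solution. By Lemma 2.3, the values of these solutions sum to the optimum of (LP).

Consider the constraint for a set $S$ in LP$(C,E_C,d_C)$. Add the constraint $\rho_x(S)\ge f(S)$ of (LP) to the constraints $-x_e\ge-1$ for $e\in\delta^-(S)\setminus E_C$. The result has the same left side as the class constraint. Its right side is at least as large, since $f(S)\ge d_C$.

Make this substitution in each class's dual solution, and add the results over all classes. We obtain an integral dual solution of (LP) whose value is at least the optimum. By weak duality it is optimal. ∎

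## 3 Directed $k$-Edge Fault-Tolerant Subgraph

We now prove Theorem 1.3. Omitted proofs appear in Appendix D.

Call a set $S$ *violated* in $H$ if $\rho_H(S)<\min(k,\rho(S))$. Equivalently, $\rho_H(S)<k$ and some edge of $E\setminus H$ enters $S$.

**Lemma 3.1.** *$H$ is feasible if and only if no set is violated in $H$.*

As in [DKK22], an edge is *forced* if it enters a set $S$ with $\rho(S)\le k$. Every feasible solution contains all forced edges. We call the other edges *optional*. One minimum cut computation per edge identifies them. Fix an optimal solution $H^*$.

### 3.1 Decomposition

A *subproblem* is a triple $(P,Q,M)$, where $P$ and $Q$ are disjoint vertex sets and $M$ is a set of optional edges. A set $A\subseteq M$ *solves* it if no admissible set is violated in $(E\setminus M)\cup A$. For each class $C$ determined by $(P,Q)$, write $M_C=M\cap E_C$.

**Lemma 3.2.** *For each low class $C$, let $A_C$ solve $(P,Q,M_C)$. For the high class $C$, let $A_C$ be the edge set of an integral solution of LP$(C,M_C,k)$. Then $\bigcup_C A_C$ solves $(P,Q,M)$.*

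Reversing all edges and exchanging $P$ with $Q$ replaces each admissible set by its complement and preserves solutions. Hence Lemma 3.2 can also group the edges of $M$ by their tails. Let $Y(a)$ be the analogue of $Z(a)$ in the reversed problem. Among the sets that contain $P\cup\{a\}$ and avoid $Q$, it is the smallest one with the fewest leaving edges.

**Definition 4.** Let $0\le i,j<k$. A subproblem is *uniform of type $(i,j)$* if there are a set $Z$ with $i$ entering edges and a set $Y$ with $j$ leaving edges such that $Z(v)=Z$ and $Y(a)=Y$ for every $(a,v)\in M$.

**Lemma 3.3.** *Let $(P,Q,M)$ be uniform of type $(i,j)$, and let $s$ be the tail of an edge of $M$. Then $s\notin P\cup Q$, and the following hold.*

1. *If $A_1$ solves $(P\cup\{s\},Q,M)$ and $A_2$ solves $(P,Q\cup\{s\},M)$, then $A_1\cup A_2$ solves $(P,Q,M)$.*
2. *Grouping $(P\cup\{s\},Q,M)$ by heads gives, for each low class, a uniform subproblem of type $(i',j)$ with $i'>i$, or one with no edges.*
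3. *Grouping $(P,Q\cup\{s\},M)$ by tails gives, for each low class, a uniform subproblem of type $(i,j')$ with $j'>j$, or one with no edges.*

### 3.2 Algorithm and Analysis

To solve a uniform subproblem, return $\emptyset$ if $M=\emptyset$. Otherwise choose the tail $s$ of an edge of $M$ and form the two branches of Lemma 3.3. Group the first branch by heads and the second by tails. In each branch, solve the high class optimally using Lemma 2.1, and solve the low classes recursively. Return the union of all these edge sets.

**Lemma 3.4.** *On a uniform subproblem of type $(i,j)$, this procedure returns a solution of weight at most $\binom{2k-i-j}{k-i}\,w(H^*\cap M)$.*

*Proof of Theorem 1.3.* Start with $(\emptyset,\emptyset,M_0)$, where $M_0$ is the set of all optional edges. The set $V$ is admissible and has no entering edges. So $\mu(v)=0$ for all $v$, and the high class is empty. The same is true after reversal.

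Group $M_0$ by heads, and then group each part by tails. This partitions $M_0$ into uniform subproblems of type $(0,0)$. Solve them and add the forced edges. The result is feasible by Lemmas 3.1, 3.2, and 3.4. Its weight is at most $\binom{2k}{k}w(H^*)$ by Lemma 3.4.

A call passes each of its edges to at most two recursive calls, and $i+j$ increases in each. Every edge therefore appears in at most $4^k$ calls, which gives the running time.

Finally, consider vertex faults in a simple digraph. A subgraph $H$ is feasible exactly when, for every omitted edge $(a,v)$, no set of fewer than $k$ other vertices separates $v$ from $a$ in $H$. By Menger's theorem, this means that $H$ has $k$ internally disjoint $a$–$v$ paths.

Split every vertex as in the proof of Theorem 1.1, keeping all the new zero-weight edges. The condition becomes the existence of $k$ edge-disjoint $a^+$–$v^-$ paths for every omitted edge. This says precisely that no set is violated, so the algorithm applies to the split graph. ∎

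## References

- [BCR18] S. Baswana, K. Choudhary, L. Roditty. Fault-tolerant subgraph for single-source reachability: General and optimal. *SIAM J. Comput.*, 2018.
- [CCLT26] H.-L. Chen, T. M. Cheung, P.-T. Lin, M.-T. Tsai. Independence-number parameterized space complexity for directed connectivity certificate. arXiv:2602.12668.
- [CJ23] C. Chekuri, R. Jain. Approximation algorithms for network design in non-uniform fault models. *ICALP*, 2023.
- [CS26] Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs. arXiv:2612.09940.
- [DKK22] M. Dinitz, A. Koranteng, G. Kortsarz. Relative survivable network design. arXiv:2206.12245.
- [DKKN23] M. Dinitz, A. Koranteng, G. Kortsarz, Z. Nutov. Improved approximations for relative survivable network design. *WAOA*, 2023.
- [EG77] J. Edmonds, R. Giles. A min-max relation for submodular functions on graphs. *Ann. Discrete Math.*, 1977.
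- [FJ81] G. Frederickson, J. JáJá. Approximation algorithms for several graph augmentation problems. *SIAM J. Comput.*, 1981.
- [Fra09] A. Frank. Rooted $k$-connections in digraphs. *Discrete Appl. Math.*, 2009.
- [FT89] A. Frank, É. Tardos. An application of submodular flows. *Linear Algebra Appl.*, 1989.
- [HSW25] G. Hoppenworth, T. Saranurak, B. Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562.
- [Joó21] A. Joó. Greedoids from flames. *J. Graph Theory*, 2021.
- [KNS25] N. Kumar, J. Nan, C. Swamy. Tight guarantees for cut-relative survivable network design via a decomposition technique. *ESA*, 2025.
- [KV94] S. Khuller, U. Vishkin. Biconnectivity approximations and graph carvings. *J. ACM*, 1994.
- [LMSZ19] D. Lokshtanov, P. Misra, S. Saurabh, M. Zehavi. A brief note on single source fault tolerant reachability. arXiv:1904.08150.
- [Lov73] L. Lovász. Connectivity in digraphs. *J. Combin. Theory Ser. B*, 1973.
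- [Mar11] D. Marx. Important separators and parameterized algorithms. *WG*, 2011.
- [Sze25] D. Szeszlér. On some algorithmic and structural results on flames. 2025.
- [Tar86] É. Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. *Oper. Res.*, 1986.

## A Counterexamples from Section 2

Both examples have vertices $r,a,b,c$ and use $k=2$.

**The requirement is not intersecting supermodular.** Take the edges $(r,a)$, $(r,b)$, $(r,c)$, $(c,a)$, and $(c,b)$. Then $d(a)=d(b)=2$ and $d(c)=1$. The sets $S=\{a,c\}$ and $S'=\{b,c\}$ are tight for the all-ones vector. However, $f(S)+f(S')=4$, while $f(S\cap S')+f(S\cup S')=3$.

**Classes cannot be replaced by single vertices.** Take the edges $(r,c)$, $(c,a)$, $(c,b)$, $(a,b)$, and $(b,a)$. Deleting either $(c,a)$ or $(c,b)$ preserves all rooted connectivities, but deleting both does not. Here $a$ and $b$ belong to the same class, since $Z(a)=Z(b)=\{a,b,c\}$.

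## B Proofs from Section 2

*Proof of Lemma 2.1.* The all-ones vector is feasible. Let $g(S)=j-|\delta^-(S)\setminus M|$, and let $w$ be integral. The dual program maximizes $\sum_S g(S)y_S-\sum_e z_e$ over $y,z\ge0$, subject to
$$\sum_{S:\,e\in\delta^-(S)}y_S-z_e\le w(e)\qquad(e\in M).$$
Fix an optimal solution. Among the optimal solutions with the same $z$ and the same value of $\sum_S y_S$, choose one maximizing $\sum_S y_S|S|^2$. Let $\mathcal L$ be the support of its $y$-part.

Suppose $S,S'\in\mathcal L$ share a vertex of $T$ and neither contains the other. Then $S\cap S'$ and $S\cup S'$ are admissible and meet $T$. Move a small amount of dual value from $S$ and $S'$ to these two sets. By (1), this preserves feasibility and does not decrease the objective. It increases $\sum_S y_S|S|^2$, a contradiction. Hence, for each $t\in T$, the members of $\mathcal L$ containing $t$ form a chain.

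In particular, the members containing a given $S\in\mathcal L$ form a chain. Define the parent of $S$ to be the smallest member strictly containing it, or an artificial root if there is none. This gives a rooted tree, and we identify $S$ with the tree edge to its parent.

An edge $(a,t)\in M$ enters exactly those sets in the chain of $t$ that do not contain $a$. These form an initial segment of the chain, and therefore an upward path in the tree. So the incidence matrix of $\mathcal L$ against $M$ is a network matrix, and is totally unimodular. The dual restricted to $\mathcal L$ has the same optimum as the full dual, and attains it at an integral point. This proves that the system is TDI. Its right sides are integers, so its polytope is integral [EG77].

For the algorithm, assume $j>0$, since otherwise there is nothing to do. The cut constraints say that each $t\in T\setminus P$ admits a flow of value $j$ from $P$ to $Q\cup\{t\}$, with capacities $x_e$ on $M$ and $1$ elsewhere. Writing these flows explicitly gives a polynomial-size LP with matrix entries in $\{0,\pm1\}$. Tardos's algorithm [Tar86] solves such LPs in strongly polynomial time.

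Now process the edges of $M$ in turn. Fix $x_e=0$ if this leaves the optimum unchanged, and otherwise fix $x_e=1$. Every face of an integral polytope is integral, so each step preserves the optimum. ∎

*Proof of Lemma 2.2.* Let $S$ and $S'$ be two minimizers for $v$. Their intersection and union are admissible and contain $v$, so both have in-degree at least $\mu(v)$. By (1), both are minimizers. Hence the intersection of all minimizers is a minimizer, which proves part 1.

Suppose $v\in Z(v')$. Then $\mu(v)\le\rho(Z(v'))=\mu(v')$. Also $\rho(Z(v)\cup Z(v'))\ge\mu(v')$, so (1) gives $\rho(Z(v)\cap Z(v'))\le\mu(v)$. This intersection contains $v$. By part 1, it therefore contains $Z(v)$. ∎

## C Proof of Lemma 2.3 (Structure Lemma)

Let $x^C$ agree with $x$ on $E_C$ and equal $1$ elsewhere. The condition for class $C$ is
$$\rho_{x^C}(S)\ge d_C\quad\text{for every admissible }S\text{ meeting }C. \tag{2}$$

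### C.1 Only if

We have $x^C\ge x$. So if $x$ is feasible for (LP) and an admissible set $S$ meets $C$, then $\rho_{x^C}(S)\ge\rho_x(S)\ge f(S)\ge d_C$.

### C.2 If

Assume (2) for every class. Call an edge $e$ *reduced* if $x_e<1$. Call a class $C$ *safe* if $\rho_x(S)\ge d_C$ for every admissible $S\subseteq Z_C$ that meets $C$.

**Lemma C.1.** *Let $C$ be a safe low class, and let $S$ be an admissible set entered by a reduced edge of $E_C$. Then $S\cup Z_C$ strictly contains $S$, and $\rho_x(S\cup Z_C)\le\rho_x(S)$.*

*Proof.* Let the edge be $(a,v)$. If $a\notin Z_C$, then the edge enters $Z_C$. This gives $\rho_{x^C}(Z_C)<\rho(Z_C)=d_C$, contradicting (2). Hence $a\in Z_C\setminus S$, which proves the strict containment.

The set $S\cap Z_C$ is admissible and contains $v$. Since $C$ is safe,
$$\rho_x(S\cap Z_C)\ge d_C=\rho(Z_C)\ge\rho_x(Z_C).$$
The claimed inequality now follows from (1). ∎

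**Lemma C.2.** *Every class is safe.*

*Proof.* Order the low classes by nondecreasing $|Z_C|$, and put the high class last. Assume that all classes before $C$ are safe. If no admissible subset of $Z_C$ meets $C$, there is nothing to prove. Otherwise choose such a subset $S$ minimizing $\rho_x(S)$, and subject to that, inclusion-maximal.

Suppose a reduced edge enters $S$ and its head $v$ lies in a class $C'\ne C$. We claim that $C'$ is low, precedes $C$, and satisfies $Z_{C'}\subseteq Z_C$. This is immediate if $C$ is the high class. If $C$ is low, then $v\in Z_C$, so Lemma 2.2 gives $\mu(v)\le d_C<k$ and $Z(v)\subseteq Z_C$. The containment is strict because $C'\ne C$. This proves the claim.

By Lemma C.1, the set $S\cup Z_{C'}$ contradicts the choice of $S$. So every reduced edge entering $S$ belongs to $E_C$. It follows that $\rho_x(S)=\rho_{x^C}(S)\ge d_C$. ∎

To finish, let $S$ be admissible and let $v\in S$. Choose an inclusion-maximal admissible set $S'\supseteq S$ with $\rho_x(S')\le\rho_x(S)$. There are two cases.

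- If $S'$ meets the high class, then $\rho_x(S')\ge k\ge d(v)$, because that class is safe.
- Otherwise every edge entering $S'$ has its head in a low class. By Lemmas C.1 and C.2 and the maximality of $S'$, none of these edges is reduced. Hence $\rho_x(S')=\rho(S')\ge\mu(v)\ge d(v)$.

In both cases $\rho_x(S)\ge d(v)$, so $x$ is feasible for (LP). ∎

## D Proofs from Section 3

*Proof of Lemma 3.1.* Suppose $S$ is violated, and let $(a,v)\in E\setminus H$ enter $S$. The set $F=\delta^-(S)\cap H$ has fewer than $k$ edges. Then $a$ reaches $v$ in $G\setminus F$ but not in $H\setminus F$, so $H$ is infeasible.

Conversely, suppose $|F|<k$ and $a$ reaches $v$ in $G\setminus F$ but not in $H\setminus F$. Let $S$ be the set of vertices that $a$ cannot reach in $H\setminus F$. Every edge of $H$ entering $S$ lies in $F$, while some edge of $E\setminus F$ enters $S$. So $S$ is violated. ∎

*Proof of Lemma 3.2.* Let $H=(E\setminus M)\cup\bigcup_C A_C$ and $H_C=(E\setminus M_C)\cup A_C$. If $x$ is the indicator vector of $H$, then $x^C$ is the indicator vector of $H_C$.

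Condition (2) holds for the high class by the choice of $A_C$. For a low class $C$ and an admissible $S$ meeting $C$, we have $\rho_{H_C}(S)\ge\min(k,\rho(S))\ge d_C$. So (2) holds for every class, and Lemma 2.3 gives
$$\rho_H(S)\ge d(v)\quad\text{for all admissible }S\text{ and all }v\in S. \tag{3}$$

Suppose an admissible set $S$ is violated in $H$. Since $\rho_H(S)<k$, inequality (3) shows that every vertex of $S$ lies in a low class. Among the edges of $E\setminus H$ entering $S$, choose $e=(a,v)$ so that $Z=Z(v)$ is inclusion-minimal. Let $C$ be the class of $v$.

By (3), $\rho_H(S\cup Z)\ge d(v)=\rho(Z)\ge\rho_H(Z)$. Hence (1) gives
$$\rho_H(S\cap Z)\le\rho_H(S)<k.$$
The edge $e$ enters $S\cap Z$, so this set is also violated in $H$.

Let $(a',v')$ be any edge of $E\setminus H$ entering $S\cap Z$. It is optional and $\rho(Z)<k$, so it does not enter $Z$. It must therefore enter $S$. Lemma 2.2 gives $Z(v')\subseteq Z$, and the choice of $e$ forces equality. Hence $v'\in C$.

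Thus $H$ and $H_C$ contain the same edges entering $S\cap Z$. This admissible set is then violated in $H_C$, contradicting the assumption that $A_C$ solves $(P,Q,M_C)$. ∎

*Proof of Lemma 3.3.* Let $(s,v)\in M$. By definition, $s\in Y$ and $v\in Z$. The edge is optional and $\rho(Z)<k$, so it does not enter $Z$. Hence $s\in Z\cap Y$. Since $Z$ avoids $P$ and $Y$ avoids $Q$, we have $s\notin P\cup Q$.

For part 1, every set admissible for $(P,Q)$ either avoids $s$ or contains it, and so is admissible in one of the two branches. Adding edges cannot make a set violated.

For part 2, let $(a,v)\in M$. By Lemma 2.2, every set that attains $\mu(v)=i$ for $(P,Q)$ contains $Z$, and therefore contains $s$. No such set is admissible for $(P\cup\{s\},Q)$. So $\mu(v)$ strictly increases.

Meanwhile, the family of sets defining $Y(a)$ only shrinks. It still includes $Y$, because $s\in Y$. Therefore $Y(a)=Y$ as before, and each nonempty group belonging to a low class is uniform of type $(i',j)$ with $i'>i$.

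Part 3 is the same argument in the reversed graph. That argument used only that $s\in Z\cap Y$, which is symmetric. ∎

*Proof of Lemma 3.4.* Put $p=k-i\ge1$ and $q=k-j\ge1$, and let $B(p,q)=\binom{p+q}{p}$. We use induction on $p+q$. Lemmas 3.2 and 3.3 show that the output solves the subproblem.

Consider the first branch, and let $C$ be its high class. Every admissible set $S$ meeting $C$ has $\rho(S)\ge k$, and hence $\rho_{H^*}(S)\ge k$ by Lemma 3.1. So $H^*\cap M_C$ is feasible for LP$(C,M_C,k)$. By Lemma 2.1, the algorithm pays at most $w(H^*\cap M_C)$ for this class.

For a low class $C$, Lemma 3.3 and induction bound the cost by $B(p-1,q)\,w(H^*\cap M_C)$, since $B$ is nondecreasing in each argument. The sets $M_C$ partition $M$, and $B(p-1,q)\ge1$. The first branch therefore costs at most $B(p-1,q)\,w(H^*\cap M)$.

By symmetry, the second branch costs at most $B(p,q-1)\,w(H^*\cap M)$. Pascal's identity gives $B(p-1,q)+B(p,q-1)=B(p,q)$, which completes the proof. ∎
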